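# Exact law of the b-value on the approach to failure under local load sharing

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive the decrease of the Gutenberg–Richter exponent before failure in a standard mechanical model, the fiber bundle on a chain with nearest-neighbor load sharing and independent thresholds. If the probability that a threshold exceeds $t$ decays as $c/t$, the strength of the infinite chain is exactly $\sigma_c=c$. Such a tail can arise from geometric disorder alone. At every load $\sigma<\sigma_c$ the burst sizes have a power law tail without cutoff, whose exponent $b$ satisfies $\sigma/\sigma_c=2/(b+\sqrt b)$. This law has no free parameter. It takes $b$ continuously from infinity down to 1 at failure and excludes any collapse of the distributions by rescaling. The same exponent controls the spatial structure. The covariance of damage decays with distance with exponent $b-1$ and ceases to be summable above $(2-\sqrt2)\sigma_c$. Lighter threshold tails give zero strength, while heavier ones give neither failure nor a power law. All results are proved analytically.

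## I. Introduction

Rocks under compression emit bursts of acoustic noise long before they fail. The number of bursts larger than $\Delta$ decays roughly as $\Delta^{-b}$, and $b$ falls as the stress rises, both in the laboratory and in the crust [1–3]. This b-value anomaly is one of the main candidates for a precursor of catastrophic failure.

Kun, Varga, Lennartz-Sassinek and Main [4] reproduced the anomaly in discrete element simulations of a porous granular sample. Their fitted exponent $\xi=b+1$ fell from 4.3 to 1.6, and the distributions could not be collapsed by rescaling. Spatial correlations emerged as the exponent dropped. They pointed out that simpler models behave differently. With equal load sharing, a fiber bundle has $\xi=3/2$ in a narrow load window and only its cutoff moves [5,6]. A lattice model of compressive failure likewise has a fixed exponent [7]. For local load sharing on a chain with uniform thresholds, Kloster, Hansen and Hemmer showed that the apparent power law is not asymptotic [8].

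Drifting exponents have since been found numerically in hierarchical fuse networks [9] and in a model with long-range redistribution [10]. Analytical accounts have taken the scale invariance as an input. Models of triggered seismicity assume the Gutenberg–Richter law and derive its distortion before a mainshock [11]. The recent formula of Chen, Zhao and Cao [12] assumes a self-similar fault network and a stress dependence of its parameters. Bundles with fat-tailed thresholds have been studied mainly for their size effect, with local sharing treated by simulation [13]. To our knowledge, a load-dependent tail exponent of the bursts has not been derived from a force-conserving model with independent quenched disorder.

Here we give such a derivation for the local load sharing chain of Harlow and Phoenix [14]. Let the thresholds have a continuous distribution $F=1-\bar F$ with $F(t)>0$ for all $t>0$, and suppose that

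$$c=\lim_{t\to\infty}t\bar F(t)\in[0,\infty] \tag{1}$$

exists. We prove that the strength is $\sigma_c=c$. Suppose that it is finite and nonzero, and take any load window $[\sigma_1,\sigma)$ with $0\le\sigma_1<\sigma<\sigma_c$. The mean number of bursts per bond of size at least $\Delta$ in this window obeys

$$N(\Delta)\sim\frac{\rho^{\,b}}{b}\,L(\Delta)\,\Delta^{-b},\qquad \Delta\to\infty, \tag{2}$$

where $\rho>0$ is the intact fraction at load $\sigma$, and $b$ is the solution of

$$\boxed{\ \frac{\sigma}{\sigma_c}=\frac{2}{b+\sqrt b}\ } \tag{3}$$

The symbol $\sim$ means that the ratio tends to 1. The function $L$ is slowly varying, i.e. $L(kx)/L(x)\to1$ for each $k>0$. It tends to a positive constant if $t\bar F(t)=c+O(t^{-\delta})$ for some $\delta>0$. We connect sizes to spatial structure by proving that the indicators $\chi_x$ of intact bonds satisfy

$$\mathrm{Cov}(\chi_0,\chi_n)\sim\frac{\rho^2}{b(b-1)}\,L(n)\,n^{1-b}. \tag{4}$$

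## II. Bond model of a heterogeneous layer

### A. Structural disorder

Bonds sit at the integers $x$ and have independent thresholds $t_x$ with distribution $F$.

A finite nonzero $c$ needs no tuning of an exponent. As in Ref. [4], let all bonds have the same intrinsic strength $t_0$, so that the disorder is purely structural. Let a quenched geometric factor $\gamma_x>0$ convert the load on bond $x$ into local stress. Then $t_x=t_0/\gamma_x$. If $\gamma$ is unbounded and has a density $\varphi$ that is continuous at zero, Eq. (1) holds with $c=t_0\varphi(0)$. An exponential $\gamma$ is an example. It resembles the measured force distribution in bead packs, which is nearly flat at small forces and has an exponential tail [15]. This picture is only a motivation, and the proofs use just the assumptions on $F$.

### B. Load sharing among breakable bonds

The external load per site is $\sigma$. The load of each run of broken bonds is divided equally between the two intact bonds that bound it. An intact bond $x$ with nearest intact neighbors $x^-<x<x^+$ therefore carries

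$$\ell_x=\sigma\,(x^+-x^-)/2, \tag{5}$$

and it breaks if $\ell_x>t_x$. The interval between two consecutive intact bonds is called a gap, or a crack.

A set of intact bonds is stable if none of its members is overloaded. Adding bonds lowers the loads, so a union of stable sets is stable, and there is a largest stable set $S(\sigma)$. Removing overloaded bonds never removes a member of a stable set. Hence $S(\sigma)$ is the state reached by quasi-static loading, in any order of breaking. We put $\rho=P(0\in S)$ and $\sigma_c=\sup\{\sigma:\rho>0\}$.

To *pin* a bond is to make it unbreakable. Let $T_{x,y}$ be the largest stable subset of the open interval $(x,y)$ when $x$ and $y$ are pinned. Infinite endpoints are allowed, so that $S=T_{-\infty,\infty}$. Let $Y_z^+$ and $Y_z^-$ be the lengths of the gaps next to $z$ in $T_{z,\infty}$ and $T_{-\infty,z}$. They are independent of each other and of $t_z$, and we write $Y$ for a variable with their common law. If $\rho>0$, ergodicity implies that $Y$ is finite almost surely.

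We use three properties and their mirror images. The second also underlies the known recursions for the failure probability [16,17].

**(P1) Monotonicity.** $T_{x,y}$ shrinks when the load rises or the thresholds fall. If $(x,y)\subset(x',y')$, then $T_{x',y'}\cap(x,y)\subset T_{x,y}$. Both statements follow from maximality.

**(P2) Decoupling.** Let $g$ and $g'$ be the gaps next to $z$ in $T_{x,z}$ and $T_{z,y}$. Then $z\in T_{x,y}$ if and only if $t_z\ge\sigma(g+g')/2$, and in that case $T_{x,y}=T_{x,z}\cup\{z\}\cup T_{z,y}$. Indeed, this union contains $T_{x,y}$ by (P1), and it is stable exactly when the inequality holds.

**(P3) Screening.** If $Y_x^+<y-x$, the first gap of $T_{x,y}$ equals $Y_x^+$. Indeed, $z=x+Y_x^+$ belongs to both $T_{x,\infty}$ and $T_{x,y}$, and by (P2) these sets agree to the left of $z$.

Below, $\langle\cdot\rangle$ is the disorder average, and $C$ denotes constants that may depend on $F$ and $\sigma$.

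## III. Quasi-static loading

We first show that the chain survives every load $\sigma<c$.

As $m\to\infty$, the sets $T_{-m,m}$ decrease on every finite interval to a limit containing $S$. A bond in the limit has bounded gaps, which are eventually constant, so the limit is stable and equals $S$. By (P1), $\rho\le P(z\in T_{0,n})\le P(0\in T_{-m,m})$ for $m\le z\le n-m$. Therefore

$$\langle|T_{0,n}|\rangle/n\to\rho. \tag{6}$$

Choose $\beta$ with $\sigma<\beta<c$, and choose $t_1$ such that $t\bar F(t)\ge\beta$ for $t\ge t_1$. With $\alpha=\beta/\bar F(t_1)$ we have $(\alpha+t)\bar F(t)\ge\beta$ for all $t\ge0$.

Let $\ell_z$ be the load that $z\in(0,n)$ would carry if it were pinned along with $0$ and $n$. This load is independent of $t_z$, and it is the actual load when $z$ survives. By (P2),

$$\big\langle(\alpha+\ell_z)\,\mathbf 1\{z\in T_{0,n}\}\big\rangle=\big\langle(\alpha+\ell_z)\bar F(\ell_z)\big\rangle\ge\beta. \tag{7}$$

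The survivors carry a total load of at most $\sigma n$. Summing over $z$ and using Eq. (6) gives $\rho\ge(\beta-\sigma)/\alpha>0$. Thus $\sigma_c\ge c$. The reverse inequality will follow from the crack statistics.

## IV. Formation of long cracks

In this section $0<c<\infty$, and $\sigma$ is any load with $\rho>0$. We define $\lambda$, $s>0$ and $b$ by

$$\lambda=2c/\sigma=s(s+1),\qquad b=s^2. \tag{8}$$

Consider the probability that all of $(0,n)$ is broken when two, one or none of its ends are pinned:

$$q_n=P(T_{0,n}=\emptyset),\qquad p_n=P(Y\ge n),\qquad u_n=P\big(S\cap(0,n)=\emptyset\big).$$

By (P1), $q_n\le p_n\le u_n$. We also put

$$G_n=\bar F(\sigma n/2),\qquad h_n=\langle G_{n+Y}\rangle,\qquad \bar p_n=\frac1n\sum_{k=1}^n p_k .$$

Since $Y$ is finite, $p_n\le\bar p_n\to0$. Dominated convergence gives $h_n\sim G_n\sim\lambda/n$.

Let $w_n$ be the probability that $0$ and $n$ are consecutive in $S$. The interior of a gap and its two ends are independent, so (P2) gives the exact relations

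$$p_n-p_{n+1}=q_nh_n,\qquad w_n=q_nh_n^2,\qquad u_n=\sum_{g\ge n}(g-n+1)\,w_g. \tag{9}$$

In particular $\sum_g gw_g=u_1=1$. Moreover $p_{n+1}\ge(1-h_n)p_n$, with $h_n\le G_2<1$ and $h_n\le C/n$. Hence $p_n>0$ and

$$p_g\le Cp_n\qquad\text{for } g\ge n/4. \tag{10}$$

### A. Closure of the equations

The key step is the estimate

$$|q_n-2p_n+u_n|\le C\,\bar p_n\,p_n. \tag{11}$$

It expresses the fact that a long crack is rarely the joint product of two independent ones.

Let $Q$, $A$, $A'$ and $U$ be the events that $(0,n)$ contains no point of $T_{0,n}$, $T_{0,\infty}$, $T_{-\infty,n}$ and $S$, respectively. Then $Q\subset A\cap A'$ and $A\cup A'\subset U$, and $P(A)=P(A')=p_n$. Inclusion–exclusion gives $q_n-2p_n+u_n=e_1-e_2$, where

$$e_1=P\big(U\setminus(A\cup A')\big),\qquad e_2=P\big((A\cap A')\setminus Q\big).$$

*Bound on $e_1$.* On this event let $y$ be the last point of $T_{0,\infty}$ in $(0,n)$. By (P2), $Y_y^+\ge n-y$ and $t_y\ge\sigma(n-y)/2$. Also $Y_y^-\ge y$. Otherwise (P3) would give $y$ the same load without the pin at $0$, and $y$ would belong to $S$.

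Symmetrically, the first point $y'$ of $T_{-\infty,n}$ in $(0,n)$ satisfies $Y_{y'}^-\ge y'$, $t_{y'}\ge\sigma y'/2$ and $Y_{y'}^+\ge n-y'$. If $y'<y$, then $y\in T_{y',\infty}$ by (P1), which contradicts the last inequality. Thus $y\le y'$, so either $y\le n/2$ or $y'\ge n/2$. Independence and Eq. (10) give

$$e_1\le2\sum_{1\le y\le n/2}p_y\,G_{n-y}\,p_{n-y}\le C\bar p_np_n .$$

*Bound on $e_2$.* On this event $T_{0,n}$ is not empty. Every $z\in T_{0,n}$ has $Y_z^+\ge n-z$, since otherwise (P2) and (P3) would put $z$ in $T_{0,\infty}$. Likewise $Y_z^-\ge z$.

Let $(x,y)$ be the gap of $T_{0,n}\cup\{0,n\}$ with $x\le n/2<y$, and let $g=y-x$. Then $T_{x,y}=\emptyset$, and each end that is not a pin has a threshold of at least $\sigma g/2$. These events and the conditions on $Y_x^-$ and $Y_y^+$ involve disjoint sets of bonds. Hence

$$e_2\le\sum_{0<x\le n/2<y<n}q_gG_g^2\,p_x\,p_{n-y}+2\sum_{n/2\le g<n}q_gG_g\,p_{n-g}. \tag{12}$$

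For $g\ge n/4$ we have $q_g\le Cp_n$ and $G_g\le C/n$. These terms contribute at most $Cp_n(\bar p_n^2+\bar p_n)$.

For $g<n/4$, both $x$ and $n-y$ exceed $n/4$, and there are at most $g$ pairs for each $g$. These terms contribute at most $Cp_n^2\sum_g gq_gG_g^2$. This is at most $Cp_n^2$, because $G_g\le Ch_g$ and $\sum_g gw_g=1$. Eq. (11) follows.

### B. Crack length distribution

Put $W_n=\sum_{g\ge n}w_g$ and

$$\epsilon_n=\bar p_n+\sup_{k\ge n}|kh_k-\lambda| ,$$

so that $1/n\le\epsilon_n\to0$. From Eq. (9), $u_n-u_{n+1}=W_n$ and

$$u_n+(n-1)W_n=\sum_{g\ge n}(gh_g)\,q_gh_g=\big[\lambda+O(\epsilon_n)\big]p_n .$$

In particular $u_n\le Cp_n$ and $W_n\le Cp_n/n$. Together with Eq. (11), this yields a closed linear system:

$$\begin{aligned} n(p_{n+1}-p_n)&=\lambda u_n-2\lambda p_n+O(\epsilon_np_n),\\ n(u_{n+1}-u_n)&=u_n-\lambda p_n+O(\epsilon_np_n).\end{aligned} \tag{13}$$

The system is diagonalized by $X_n=(s+1)u_n-sp_n$ and $Z_n=su_n-(s+1)p_n$. Since $u_n\ge p_n$, we have $p_n\le X_n\le Cp_n$. Substituting $\lambda=s(s+1)$ gives

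$$\begin{aligned} n(X_{n+1}-X_n)&=\big[1-s^2+O(\epsilon_n)\big]X_n,\\ n(Z_{n+1}-Z_n)&=\big[1-(s+1)^2\big]Z_n+O(\epsilon_nX_n).\end{aligned} \tag{14}$$

By the representation theorem for regular variation [18], the first line shows that $X_n$ is $n^{1-b}$ times a slowly varying factor. But $X_n\le s+1$, which forces $s\ge1$, i.e. $\sigma\le c$. Combined with Sec. III, this proves $\sigma_c=c$. Eq. (8) then becomes Eq. (3).

Now let $\sigma<c$, so that $s>1$. The bounded ratio $r_n=Z_n/X_n$ satisfies

$$n(r_{n+1}-r_n)=-(2s+1)r_n+O(\epsilon_n),$$

and therefore tends to zero. Thus $u_n\sim(1+1/s)p_n$, and Eq. (11) gives $q_n\sim(1-1/s)p_n$. All three probabilities vary regularly with index $1-b$. By Eq. (9), the density of cracks of length $n$ is

$$w_n=L(n)\,n^{-1-b}, \tag{15}$$

which defines the slowly varying function $L$. Summation gives $W_n\sim L(n)n^{-b}/b$ and $u_n\sim L(n)n^{1-b}/[b(b-1)]$.

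Suppose in addition that $t\bar F(t)=c+O(t^{-\delta})$. Then $|nh_n-\lambda|\le C(n^{-\delta}+\bar p_n)$, because $\langle Y/(n+Y)\rangle\le\bar p_n$. Since $b>1$, $\epsilon_n$ decays as a power of $n$, so $\sum_n\epsilon_n/n<\infty$. Eq. (14) then shows that $L$ tends to a positive constant.

We also record a bound for later use. By (P2) and (P3), $\chi_0$ differs from $\mathbf 1\{0\in T_{-m,m}\}$ with probability at most $2p_m$. For $m=\lfloor n/2\rfloor$, these local versions of $\chi_0$ and $\chi_n$ are independent. Hence

$$|\mathrm{Cov}(\chi_0,\chi_n)|\le Cp_n. \tag{16}$$

## V. Bursts of breaking bonds

Fix $\sigma<c<\infty$. The set $S(\sigma)$ cuts the chain into finite intervals, and up to load $\sigma$ each of them evolves as a finite pinned chain. Since $F$ is continuous, each breaking episode almost surely starts from a single bond. It then merges adjacent gaps into one crack. As in Ref. [4], the size of such a burst is the number of bonds that break in it.

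Let $\Sigma_n$ be the load at which $T_{0,n}$ becomes empty, so that $P(\Sigma_n<\sigma)=q_n(\sigma)$. Let $T^*$ be the set of bonds lost in this last burst, and let $\Delta_n=|T^*|$. By (P2), a burst in the infinite chain leaves the crack $(0,n)$ exactly when this interval collapses and both ends hold. Therefore

$$N(\Delta)=\sum_{n\ge2}\Big\langle h_n(\Sigma_n)^2\,\mathbf 1\{\sigma_1\le\Sigma_n<\sigma,\ \Delta_n\ge\Delta\}\Big\rangle. \tag{17}$$

Quantities without a load argument refer to $\sigma$.

To evaluate Eq. (17), we show that a long collapse breaks a fraction $\rho$ of its interval. For every $0<\eta<\rho$,

$$P\big(\Sigma_n<\sigma,\ |\Delta_n-\rho n|>\eta n\big)=o(q_n). \tag{18}$$

Put $\sigma_-=\sigma-\varepsilon$ with a small $\varepsilon>0$. Since $b(\sigma_-)>b$, we have $q_n(\sigma_-)=o(q_n)$. We may therefore assume $\sigma_-\le\Sigma_n<\sigma$.

*Too many bonds.* By Eq. (6), choose $M$ with $1+\langle|T_{0,M}|\rangle<(\rho+\eta/2)M$. By continuity, this also holds at $\sigma_-$ if $\varepsilon$ is small. Pin every $M$th bond. By (P1), $\Delta_n$ is at most $M$ plus a sum of $\lfloor n/M\rfloor$ independent copies of $1+|T_{0,M}(\sigma_-)|$. Hoeffding's inequality [19] makes the event $\Delta_n>(\rho+\eta)n$ exponentially unlikely.

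*A long crack before the collapse.* Fix an integer $K$. Suppose that $T^*\cup\{0,n\}$ has a gap $(x,y)$ of length $g\ge n/(2K)$. Then $T_{x,y}(\sigma)=\emptyset$, which has probability $q_g\le C_Kq_n$. At least one end of the gap is not a pin, and each such end has a threshold of at least $\sigma_-g/2$.

For one such end the threshold must also lie below $\sigma(g+Y)/2$, where $Y$ stands for its outer gap $Y_x^-$ or $Y_y^+$ at load $\sigma$. Otherwise $T_{0,n}(\sigma)$ would not be empty. For large $n$, this condition on that end has probability

$$G_g(\sigma_-)-h_g(\sigma)\le C\varepsilon/g .$$

The other end is either a pin or contributes a factor of at most $C/g$. There are at most $n^2$ gaps with no pinned end and at most $2n$ with one. The total probability is thus at most $C_K\,\varepsilon\, q_n$ for large $n$, with $C_K$ independent of $\varepsilon$.

*Too few bonds without a long crack.* Divide $[0,n]$ into $K$ nearly equal blocks. If there is no gap of the kind just considered, every block contains a point of $T^*\cup\{0,n\}$. For an inner block $B$, let $T_B$ be the largest stable set at load $\sigma$ in the interval formed by $B$ and its two neighbors, with the ends pinned. By (P1) and (P2),

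$$T^*\cap B\ \supset\ T_B\cap B\ \supset\ S(\sigma)\cap B .$$

Call $B$ deficient if $|T_B\cap B|<(\rho-\eta/2)|B|$. By Eq. (16) and Chebyshev's inequality, this has probability at most $C_K\bar p_n=O(n^{-\kappa})$, where $\kappa>0$ does not depend on $K$. The deficiencies of blocks whose indices are congruent modulo 3 are independent.

If $K\ge16/\eta$ and $\Delta_n<(\rho-\eta)n$, then more than $\eta K/4$ blocks are deficient for large $n$. At least $\eta K/12$ of them lie in one residue class. This has probability $O(n^{-\kappa\eta K/12})$, which is $o(q_n)$ once $K$ is large enough. Fixing such a $K$, and letting first $n\to\infty$ and then $\varepsilon\to0$, proves Eq. (18).

## VI. Approach to failure

### A. Burst size statistics

We can now evaluate Eq. (17). Take $\sigma_->\sigma_1$, and choose $\sigma_0<\sigma_-$ so small that $b(\sigma_0)>b+2$. Collapses with $\Sigma_n<\sigma_-$ contribute at most

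$$q_n(\sigma_0)+h_n(\sigma_0)^2q_n(\sigma_-)=o(w_n)$$

to the $n$th term. The remaining collapses have probability $\sim q_n$, and for them

$$h_n\le h_n(\Sigma_n)\le h_n(\sigma_-)\sim(\sigma/\sigma_-)\,h_n .$$

Letting $\varepsilon\to0$ shows that the number of bursts per bond that leave a crack of length $n$ is $\sim w_n$. By Eq. (18), all but a vanishing fraction of them have size $[\rho+o(1)]n$. Since $\Delta_n<n$, the exceptions contribute only $o(W_\Delta)$ to $N(\Delta)$. Hence $N(\Delta)\sim W_{\lceil\Delta/\rho\rceil}$, which is Eq. (2).

Solving Eq. (3) gives

$$b(\sigma)=\frac{2\sigma_c}{\sigma}+\frac12-\sqrt{\frac{2\sigma_c}{\sigma}+\frac14}. \tag{19}$$

The exponent is strictly decreasing, and it depends on the disorder only through $\sigma_c$. It equals 3.21, 2.44 and 1.34 at $\sigma/\sigma_c=0.4$, 0.5 and 0.8. Close to failure, $b\simeq1+\frac43(1-\sigma/\sigma_c)$.

Rescaling the axes cannot change a tail exponent. Distributions from windows with different upper edges therefore admit no data collapse. This is the property that Ref. [4] inferred numerically for the granular sample.

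Eq. (19) has a simple interpretation, which the proof does not use. A moving tip of a crack of length $n$ is stopped with probability about $\lambda/n$ per step. A stopped tip is released with probability about $1/n$ per step of the other tip. In the variable $\ln n$ this is a Markov chain with two moving states, whose decay rates solve $(b-\lambda)^2=b$. The smaller root is Eq. (19). Marginal rates of order $1/n$ are a familiar source of continuously varying exponents, for example in $1/r^2$ percolation [20].

The two remaining cases of Eq. (1) follow by comparison, using (P1).

- If $c=0$, compare with the stronger thresholds whose tail is $\max\{\bar F(t),c'/(c'+t)\}$. This gives $\sigma_c\le c'$ for every $c'>0$, so the strength vanishes. Uniform and Weibull thresholds belong to this case, in agreement with Refs. [8,14,16,17].
- If $c=\infty$, then $\sigma_c=\infty$ by Sec. III. Compare with the weaker thresholds whose tail is $\min\{\bar F(t),c'/(c'+t)\}$, and let $c'$ be arbitrarily large. Then $N(\Delta)\le\sum_{n\ge\Delta}q_n$ decays faster than every power.

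Within the class (1), the b-value anomaly thus occurs exactly when the chain has a finite, nonzero strength.

### B. Spatial correlations

To prove Eq. (4), we condition on the gap $(x,y)$ of $S$ with $x\le n/2<y$. It has probability $w_g$, where $g=y-x$, and its two sides are conditionally independent. Let $\phi(x,g)$ be the conditional mean of $\chi_0-\rho$. By reflection symmetry,

$$\mathrm{Cov}(\chi_0,\chi_n)=\sum_{x\le n/2<y}w_g\,\phi(x,g)\,\phi(n-y,g). \tag{20}$$

If $x<0$, then $\phi=-\rho$. If $x\ge0$, we claim that $|\phi|\le Cp_x$, with the convention $p_0=1$. This is trivial for $x\le1$.

For $x\ge2$, the left side has the law of $T_{-\infty,x}$ weighted by $G_{g+Y_x^-}/h_g$, and this weight is at most $C$. Put $m=\lfloor x/2\rfloor$. Replace $\chi_0$ by $\mathbf 1\{0\in T_{-m,m}\}$, and replace $Y_x^-$ by the last gap of $T_{m,x}$. By (P2) and (P3), these replacements change $\phi$ by $O(p_m)$. The new variables are independent, and the first has mean $\rho+O(p_m)$. The claim follows from Eq. (10).

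The sum in Eq. (20) now splits into three parts:

- Gaps covering both $0$ and $n$ contribute $\rho^2u_{n+2}\sim\rho^2u_n$.
- Gaps covering exactly one of them contribute at most $Cn\bar p_nW_{\lceil n/2\rceil}=O(\bar p_np_n)$.
- Gaps covering neither contribute $O(\bar p_np_n)$, by the estimate of the first sum in Eq. (12).

Since $\bar p_n\to0$ and $p_n\le u_n$, the first part dominates. This proves Eq. (4).

The covariance is summable for $b>2$ and is not summable for $b<2$. By Eq. (3), the change occurs at

$$\sigma^*=(2-\sqrt2)\,\sigma_c\approx0.586\,\sigma_c. \tag{21}$$

Below $\sigma^*$, the variance of the number of broken bonds in a segment of length $R$ is $O(R)$, as for uncorrelated damage. Above $\sigma^*$, it grows as $R^{3-b}$ up to a slowly varying factor. The onset of correlated damage before failure, seen as a crossover in Ref. [4], is a sharp threshold in this model.

## VII. Conclusions

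We have shown that independent disorder and local conservation of force suffice to produce the b-value anomaly. No hierarchical structure or long-range interaction is needed. The effect is a change of the asymptotic exponent, given by Eq. (3) for the whole class of threshold distributions with finite nonzero $c$. The same exponent fixes the crack length distribution and the decay of spatial correlations. Inverting the law gives $\sigma_c=\sigma(b+\sqrt b)/2$, so within the model the tail exponent at one known load determines the failure load.

These are theorems about a one-dimensional, load-controlled model, and not about the three-dimensional simulations of Ref. [4]. The largest exponent reported there, $\xi=4.3$, corresponds to $\sigma/\sigma_c\approx0.39$ in Eq. (3). The integrated value $\xi=2.22$ corresponds to $\sigma/\sigma_c\approx0.86$. These figures indicate a comparable range but are not a quantitative test. The value $\xi\approx1.6$ was measured beyond the peak stress under strain control, a regime that the present model does not have. We have also not derived the geometry of the damage band, its correlation dimension or its fragment masses.
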